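\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\s}{\mathbf s}
\newcommand{\st}{\mathbf t}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Arf}{\mathrm{Arf}}
\newcommand{\HMf}{\widehat{HM}}
\newcommand{\HMt}{\check{HM}}
\newcommand{\HMb}{\overline{HM}}
\newcommand{\HMm}{\overrightarrow{HM}}

\begin{document}

\title{On simple slice disks and smooth structures on $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $S^2\times S^2$ has a smooth structure in which the
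figure-eight knot bounds no smooth disk whose complement has cyclic, or
even solvable, fundamental group. In the standard structure every knot
bounds a disk with simply connected complement.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be a closed, connected, oriented, smooth four-manifold with a
fixed ball $B^4\subset X$, and let $J\subset \partial B^4$ be a knot. A
\emph{slice disk} for $J$ in $X$ is a smooth, properly embedded disk
$D\subset X\setminus {\rm int}\, B^4$ with boundary $J$. Capping it off
inside the ball gives a class $[D]\in H_2(X;\Z)$, defined up to sign.
The \emph{exterior} of $D$ is
\[
V_D=X\setminus {\rm int}\, (B^4\cup \nu (D)),
\]
and $\pi_1(V_D)$ is the \emph{group} of $D$. If $H_1(X;\Z)=0$, then
$H_1(V_D;\Z)$ is cyclic, so a cyclic group is the smallest one that a
disk in a given class can have. Locally flat disks of this kind are
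studied by Conway, Orson and Pencovitch in \cite{COP}.

\begin{defn}
The knot $J$ is \textbf{slice} in $X$ if it has a slice disk in $X$. It
is \textbf{simply slice} in $X$ if it has a slice disk with cyclic
(possibly trivial) group.
\end{defn}

An old strategy for telling smooth structures apart is to compare the
knots which bound disks in them.

\begin{quest}\label{quest:main}
Are there homeomorphic, closed, simply connected, smooth four-manifolds
$X_1,X_2$ and a knot which is
\begin{itemize}
\item[(a)] slice in $X_1$ but not in $X_2$?
\item[(b)] simply slice in $X_1$ but not in $X_2$?
\end{itemize}
\end{quest}

\begin{rem}
The difficulty in both parts is that the class $[D]$ is arbitrary. For
null-homologous disks the answer is known: Manolescu, Marengon and
Piccirillo \cite{MMP} use them to distinguish $K3\#\overline{\CP}^2$ from
$3\CP^2\#20\overline{\CP}^2$.
\end{rem}

Lidman and Piccirillo \cite{LP} used the figure-eight knot to distinguish
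two closed four-manifolds with the same cohomology ring, which are not
simply connected. Among simply connected manifolds $S^2\times S^2$ is a
natural test case, since every knot is slice in it by results of Norman
and Suzuki \cite{Norman, Suzuki}. (For links this fails, see \cite{MM}.)

Seiberg-Witten theory gives good control of the classes with non-negative
square, but very little of the others. If the invariants are nontrivial
for both orientations, then all classes are controlled. This is how
Stipsicz and Szab\'o \cite{SSz} computed the genus functions of the
homology $S^2\times S^2$'s of \cite{FPS}. Those manifolds are aspherical
by Baykur \cite{Baykur}, however, and we know of no simply connected
manifold with this property; compare \cite{Draghici} and
\cite[Question~1.8]{Yasui}.

A symplectic exotic $S^2\times S^2$ was constructed in the recent preprint
\cite{Pencils}. Taking its existence as input, we answer part (b) of
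Question~\ref{quest:main}. Below, the genus of a knot is its Seifert genus.

\begin{thm}\label{thm:main}
There is a smooth four-manifold $Z$, homeomorphic to $S^2\times S^2$, with
the following property. If $J$ is a genus one knot with $\Arf(J)=1$ and
signature $\sigma(J)=0$, then the group of any slice disk for $J$ in $Z$
is nontrivial and perfect.

In particular, the figure-eight knot has no slice disk with solvable group
in $Z$. It is simply slice in $S^2\times S^2$, but not in $Z$.
\end{thm}

The theorem does not answer part (a), since we are not able to exclude
disks with perfect group. Its proof also has two cases, and we do not know
which one occurs. Either $Z$ is the manifold of \cite{Pencils}, or it is a
new exotic $S^2\times S^2$ with an orientation reversing diffeomorphism,
in which the knots above are not slice at all.

The second case comes from a doubling construction. To state it, call a
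closed, connected, oriented, smooth four-manifold a \emph{rational
homology $S^2\times S^2$} if $b_1=0$ and $b_2^+=b_2^-=1$. Call it a
\emph{homology $S^2\times S^2$} if in addition it is spin and its first
integral homology vanishes. On such a manifold $X$, a spin$^c$ structure
$\s$ with $c_1^2(\s)=8$ has a zero-dimensional Seiberg-Witten moduli space.
Since $c_1^2(\s)>0$, no metric admits reducible solutions for small
perturbations. Counting the solutions mod $2$ for a small perturbation
therefore gives a smooth invariant
\[
SW_X(\s)\in \F=\Z/2\Z .
\]
We say that $X$ is \emph{SW-odd} if $SW_X(\s)=1$ for some $\s$ with
$c_1^2(\s)=8$. This is a condition on the oriented manifold; we write $-X$
for $X$ with the other orientation.

\begin{thm}\label{thm:double}
Let $X$ be an SW-odd homology $S^2\times S^2$, and let $D$ be a slice disk
in $X$ with $[D]\neq 0$ for a knot of genus at most one. Then the double
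\[
Z_D=V_D\cup_{\partial}(-V_D)
\]
is a spin rational homology $S^2\times S^2$, and both $Z_D$ and $-Z_D$ are
SW-odd.
\end{thm}

The double also gives an obstruction which needs no case distinction, and
so applies to the manifold of \cite{Pencils} itself. In $S^2\times S^2$
every knot has a slice disk whose exterior consists of a $0$-handle and a
$2$-handle (Proposition~\ref{prop:standard}). In contrast, we have

\begin{thm}\label{thm:handles}
Let $X$ be an SW-odd homology $S^2\times S^2$, and let $D$ be a slice disk
in $X$ for a knot $J$ of genus at most one. If $[D]\neq 0$ or $\Arf(J)=1$,
then $V_D$ cannot be built from handles of index at most two.
\end{thm}

\subsection{Results used in the proofs}
The following existence result is needed only for
Theorem~\ref{thm:main}, and no details of the construction are used.

\begin{thm}[\cite{Pencils}]\label{thm:exotic}
There is a closed symplectic four-manifold which is homeomorphic but not
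diffeomorphic to $S^2\times S^2$.
\end{thm}

Any such $(X,\omega)$ is SW-odd. Indeed, its canonical class $K$ has
$K^2=8$, so $K\cdot[\omega]\neq 0$. As $X$ is neither rational nor ruled,
$K\cdot[\omega]>0$ by \cite{Liu}. With this sign the small perturbations
lie in the chamber where, by Taubes \cite{Taubes}, the canonical spin$^c$
structure has invariant $\pm1$.

The next genus bound holds whether or not the Seiberg-Witten invariants
vanish. This will allow us to apply it to $-X$.

\begin{thm}[Strle, \cite{Strle}]\label{thm:Strle}
Let $M$ be a closed, oriented, smooth four-manifold with $b_1(M)=0$ and
$b_2^+(M)=1$. If $\Sigma\subset M$ is a closed, connected, oriented surface
of positive self-intersection, then
\[
\chi(\Sigma)+[\Sigma]^2\leq |\langle c,[\Sigma]\rangle|
\]
for every characteristic class $c\in H^2(M;\Z)$ with $c^2>\sigma(M)$.
\end{thm}

We also need two classical obstructions, which we state only for the
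manifolds at hand. See \cite{MMP} for the general forms.

\begin{thm}[Robertello \cite{Rob}; Gilmer, Viro \cite{Gilmer, Viro}]
\label{thm:classical}
Let $D$ be a slice disk for $J$ in a homology $S^2\times S^2$, and suppose
that $[D]$ is divisible by two. Then
\[
\Arf(J)\equiv \tfrac18[D]^2 \pmod 2
\qquad\text{and}\qquad
\tfrac12\,|[D]^2|\leq |\sigma(J)|+2 .
\]
\end{thm}

Section~\ref{sec:tori} reduces the possible classes of disks to one
infinite family and one further class. In Section~\ref{sec:double} we
compute the invariant of the double and prove Theorem~\ref{thm:double}.
Theorems~\ref{thm:main} and~\ref{thm:handles} are deduced in
Section~\ref{sec:disks}.

\section{Tori in homology $S^2\times S^2$'s}
\label{sec:tori}

If $J$ has genus at most one, then a slice disk $D$ for $J$, together with
a genus one Seifert surface pushed into $B^4$, forms an embedded torus in
the class $[D]$. We therefore start with the classes represented by tori.
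The first lemma is a standard case of the adjunction inequality. We recall
the argument of Kronheimer and Mrowka \cite{KMThom} in order to keep track
of the chambers.

\begin{lem}\label{lem:adj}
In an SW-odd rational homology $S^2\times S^2$, no non-torsion class of
non-negative square is represented by an embedded torus or sphere.
\end{lem}

\begin{proof}
Adding a trivial handle turns a sphere into a torus, so suppose that
$T\subset X$ is a torus with $[T]$ non-torsion and $[T]^2=k\geq0$. Let
$SW_X(\s)=1$ and $c=c_1(\s)$. We use Poincar\'e duality to identify real
homology and cohomology. The complement $c^{\perp}$ is negative definite,
so $c\cdot[T]\neq0$. Orient $T$ so that $c\cdot [T]>0$.

Blow up $k$ points of $T$. In $X'=X\#k\overline{\CP}^2$ we get a torus $T'$
of square zero in the class $[T]-\sum E_i$, and a spin$^c$ structure $\s'$
with first Chern class $c'=c+\sum E_i$. They satisfy
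\[
c'\cdot[T']=c\cdot [T]+k>0 .
\]
For a metric on $X'$, let $\omega$ be the self-dual harmonic form with
$c\cdot[\omega]=1$. The count of solutions for $\s'$ with small
perturbation is the same for all metrics with $c'\cdot[\omega]>0$. Since
$c'\cdot c>0$, the blow-up formula \cite{FSimm} identifies this count with
$SW_X(\s)=1$.

Now stretch a product neck around $T'$. As in \cite{KMThom}, we have
$[\omega]\cdot[T']\to0$. The classes $[\omega]$ have positive square and
$c\cdot[T']>0$, so they converge to a positive multiple of $[T']$. Hence
$c'\cdot[\omega]>0$ for all long necks, and for these metrics the equations
have solutions. By \cite{KMThom} this implies
$|c'\cdot[T']|\leq 2g(T')-2=0$, a contradiction.
\end{proof}

As in \cite{SSz}, we can apply the lemma with both orientations.

\begin{cor}\label{cor:twosided}
Let $Z$ be a homology $S^2\times S^2$ such that both $Z$ and $-Z$ are
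SW-odd. Then no genus one knot $J$ with $\Arf(J)=1$ is slice in $Z$.
\end{cor}

\begin{proof}
The class of a slice disk for $J$ is represented by a torus, and has
non-negative square in $Z$ or in $-Z$. By Lemma~\ref{lem:adj} it is zero.
Theorem~\ref{thm:classical} then gives $\Arf(J)=0$.
\end{proof}

With only one orientation available, some classes survive. Let $X$ be a
homology $S^2\times S^2$ with $SW_X(\s)=1$. Choose a basis $x,y$ of
$H_2(X;\Z)$ with $x^2=y^2=0$ and $x\cdot y=1$. The class $c_1(\s)$ is
divisible by two and has square $8$. After changing the signs of both $x$
and $y$ if necessary, we therefore have
\begin{equation}\label{eq:c}
c_1(\s)=2\,\PD(x+y).
\end{equation}

\begin{lem}\label{lem:classes}
Suppose that a nonzero class $\alpha\in H_2(X;\Z)$ is represented by an
embedded torus. Then, up to the sign of $\alpha$ and exchanging $x$ with
$y$, either $\alpha=x-by$ for some $b\geq1$, or $\alpha=2(x-y)$.
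\end{lem}

\begin{proof}
By Lemma~\ref{lem:adj} we have $\alpha^2<0$, so we may write
$\alpha=ax-by$ with $1\leq a\leq b$. In $-X$ this class has square $2ab$.
The characteristic class $c$ with $\langle c,x\rangle=2$ and
$\langle c,y\rangle=-2$ has square $8$ in $-X$. Theorem~\ref{thm:Strle},
applied to $-X$ and $c$, gives $2ab\leq 2a+2b$. Thus $(a-1)(b-1)\leq1$,
which means that $a=1$ or $a=b=2$.
\end{proof}

\begin{rem}
The classes $\alpha=x-by$ satisfy
$|\langle c_1(\s),\alpha\rangle|+\alpha^2=-2$. So even the adjunction
inequality for surfaces of negative square would say nothing about them.
They are also represented by spheres in the standard $S^2\times S^2$.
These are the classes for which the double is needed.
\end{rem}

\section{The double of the exterior}
\label{sec:double}

We will view the double as the result of replacing a negative definite
piece of $X$ by another one. Such replacements go back to the rational
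blow-down of Fintushel and Stern \cite{FSblow}. The principle that they
preserve Seiberg-Witten invariants when the boundary has no reduced Floer
homology is also known, see \cite{KMOS, Mich}. We first prove the version
we need.

\subsection{Replacing a negative definite piece}
We use monopole Floer homology \cite{KMbook} with coefficients in $\F$. For
a rational homology sphere $Y$ with a spin$^c$ structure $\st$, there is an
exact sequence of graded groups
\[
\HMt(Y,\st)\xrightarrow{\ j_*\ }\HMf(Y,\st)\xrightarrow{\ p_*\ }
\HMb(Y,\st)\cong\F[U,U^{-1}].
\]
The reduced group $HM_{\rm red}(Y,\st)$ is the image of $j_*$.

\begin{prop}\label{prop:replace}
Let $Y$ be a rational homology sphere. Let $V,N_0,N_1$ be compact,
connected, oriented four-manifolds with $b_1=0$ and $b_2=1$. Assume that
$V$ is positive definite with boundary $-Y$, and that each $N_j$ is
negative definite with boundary $Y$.

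Suppose that $\s_j$ is a spin$^c$ structure on $X_j=N_j\cup_Y V$ with
$c_1^2(\s_j)=8$, and that $\s_0|_V=\s_1|_V$. If $HM_{\rm red}(Y,\st)=0$ for
$\st=\s_0|_Y$, then $SW_{X_0}(\s_0)=SW_{X_1}(\s_1)$.
\end{prop}

\begin{proof}
Write $\s_V$ for the common restriction to $V$. Then
\begin{equation}\label{eq:squares}
c_1^2(\s_j|_{N_j})=8-c_1^2(\s_V)\qquad (j=0,1).
\end{equation}
The left side is non-positive, so $c_1^2(\s_V)\geq8$. Removing a ball from
each piece gives cobordisms $W_j\colon S^3\to Y$ and $W\colon Y\to S^3$.
All maps below are taken in the given spin$^c$ structures.

Let $1\in\HMf(S^3)$ be the generator of top degree, and put
\[
\xi_j=\HMf(W_j)(1)\in\HMf(Y,\st).
\]
Since $b_1(W_j)=b_2^+(W_j)=0$, the map $\HMb(W_j)$ is an isomorphism
\cite[Section~39.1]{KMbook}. Consequently
$p_*(\xi_j)=\HMb(W_j)(p_*1)\neq0$. The map of $W_j$ has degree
\[
\tfrac14\bigl(c_1^2(\s_j|_{N_j})-2\chi(W_j)-3\sigma(W_j)\bigr)
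=\tfrac14\bigl(c_1^2(\s_j|_{N_j})+1\bigr),
\]
which is independent of $j$ by \eqref{eq:squares}. The group $\HMb(Y,\st)$
has at most one nonzero element in each degree, so
$p_*(\xi_0)=p_*(\xi_1)$. By hypothesis $p_*$ is injective, and we conclude
that $\xi_0=\xi_1$.

It remains to see that $\xi_j$ and $V$ determine $SW_{X_j}(\s_j)$. This is
the pairing formula of \cite[Section~27]{KMbook}. When $b_2^+\geq2$, the
reducible solutions are avoided there by a generic choice of perturbation.
Here $b_2^+=1$, and we check instead that small perturbations avoid them.

Fix metrics on the pieces and give $X_j$ a neck of length $R$ along $Y$.
Let $\omega$ be a self-dual harmonic form of unit $L^2$ norm, either on
$X_j$ or on $V$ with a cylindrical end. Since $b_2^+=1$ and $c_1^2\geq8$,
in both cases $|c_1\cdot[\omega]|\geq\sqrt8$. For a reducible solution,
$c_1\cdot[\omega]$ is a fixed multiple of the integral of $\omega$ against
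the perturbation term of the curvature equation. As $b_1(Y)=0$, the form
$\omega$ decays exponentially along the neck, uniformly in $R$. The same
holds along the cylinders attached to the boundary spheres. So if the
perturbations are small enough, there are no reducible solutions on $W$,
and none on $X_j$ for any $R$. This remains true while the perturbations
are scaled down to zero. In particular, they lie in the chamber which
defines $SW_{X_j}(\s_j)$.

Fix such regular perturbations on $Y$ and $W$, the same for both $j$. As
$W$ carries no reducibles, these data define the map
$\HMm(W)\colon\HMf(Y,\st)\to\HMt(S^3)$ of \cite[Section~27]{KMbook}.
Stretching the neck gives
\[
SW_{X_j}(\s_j)=\langle\,\HMm(W)(\xi_j),\,\check1\,\rangle ,
\]
where $\check1$ is dual to the generator of lowest degree in $\HMt(S^3)$.
The claim now follows from $\xi_0=\xi_1$.
\end{proof}

\subsection{The construction}
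Let $X$ and $D$ be as in Theorem~\ref{thm:double}, and let $J=\partial D$.
Choose $\s$ and the basis $x,y$ as in \eqref{eq:c}. By
Lemma~\ref{lem:classes} we may assume that $\alpha=[D]$ is $x-by$ or
$2(x-y)$. In the second case we set $b=1$. Put
\[
n=-\alpha^2,\qquad N=B^4\cup\nu(D),\qquad V=V_D,\qquad
Y=\partial N=S^3_{-n}(J).
\]
Thus $N$ is the trace of $(-n)$-surgery on $J$. It is negative definite,
and $Y$ is a rational homology sphere.

By excision and duality $H_*(X,V)\cong H^{4-*}(N)$, so the sequence of the
pair $(X,V)$ reads
\begin{equation}\label{eq:pair}
0\longrightarrow H_2(V;\Z)\longrightarrow H_2(X;\Z)
\xrightarrow{\ \cdot\,\alpha\ }\Z\longrightarrow H_1(V;\Z)
\longrightarrow0 .
\end{equation}
Hence $H_1(V;\Z)$ is zero if $\alpha=x-by$, and is $\Z/2\Z$ if
$\alpha=2(x-y)$. In both cases $H_2(V;\Z)$ is generated by $\beta=x+by$.
Writing $m=2b$, we have
\begin{equation}\label{eq:beta}
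\beta^2=m,\qquad \langle c_1(\s),\beta\rangle=m+2 .
\end{equation}
In particular $V$ is positive definite. So $-V$ is, like $N$, a negative
definite manifold with boundary $Y$, and replacing $N$ by $-V$ turns $X$
into $Z_D$. The next two lemmas verify the remaining hypotheses of
Proposition~\ref{prop:replace}.

\begin{lem}\label{lem:red}
For $\st=\s|_Y$ we have $HM_{\rm red}(Y,\st)=0$.
\end{lem}

\begin{proof}
The manifold $-Y$ is $n$-surgery on the mirror $\overline J$, with trace
$-N$. In the usual labeling of its spin$^c$ structures by $\Z/n\Z$, the
label $i$ of $\st$ is determined, up to sign, by
\[
\langle c_1(\s),\alpha\rangle\equiv 2i-n \pmod{2n}.
\]
If $\alpha=x-by$, then $n=2b$ and $\langle c_1(\s),\alpha\rangle=2-n$, so
$i=1$. If $\alpha=2(x-y)$, then $n=8$ and
$\langle c_1(\s),\alpha\rangle=0$, so $i=4$. In both cases
$g(J)\leq i\leq n/2$.

For $n\geq 2g(J)-1$ and $|i|\leq n/2$, the surgery formula of Ozsv\'ath and
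Szab\'o \cite{OSzSurg} identifies $HF^+(S^3_n(\overline J),i)$ with the
homology of the complex $A^+_i(\overline J)$. For $|i|\geq g(J)$ this
homology is isomorphic to $HF^+(S^3)$ as an $\F[U]$-module. So the reduced
Heegaard Floer homology of $(-Y,\st)$ vanishes, and by duality so does that
of $(Y,\st)$. The isomorphism between Heegaard Floer and monopole Floer
homology \cite{KLT} finishes the proof.
\end{proof}

\begin{lem}\label{lem:spinc}
The double $Z_D$ is a spin rational homology $S^2\times S^2$. It carries a
spin$^c$ structure $\s'$ with $\s'|_V=\s|_V$ and $c_1^2(\s')=8$.
\end{lem}

\begin{proof}
Since $b_1(V)=b_1(Y)=0$, the Mayer-Vietoris sequence gives $b_1(Z_D)=0$. It
also shows that $\beta$ and its copy $\overline\beta$ in $-V$ form an
orthogonal basis of the rational second homology, with squares $m$ and $-m$.

Let $\s_0$ be the spin structure of $X$. By \eqref{eq:c}, the structure
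$\s|_V$ is obtained from $\s_0|_V$ by twisting with the class
$e=\PD(x+y)|_V$. As $Z_D=\partial(V\times[0,1])$, the spin structure
$\s_0|_V$ extends to a spin structure $\s_0'$ on $Z_D$.

Let $f\in H^2(V;\Z)$ be the image of the Poincar\'e dual of $\beta$ under
the map $H^2(V,\partial V;\Z)\to H^2(V;\Z)$. Then $f$ restricts to zero on
$Y$, and $\langle f,\beta\rangle=m$. So there is a class
$e'\in H^2(Z_D;\Z)$ which restricts to $e$ on the first copy of $V$ and to
$e-f$ on the second. Let $\s'$ be the twist of $\s_0'$ by $e'$. It agrees
with $\s$ on the first copy, and $c_1(\s')=2e'$. From \eqref{eq:beta} we get
\[
\langle c_1(\s'),\beta\rangle=m+2,\qquad
\langle c_1(\s'),\overline\beta\rangle=(m+2)-2m=2-m .
\]
Therefore
\[
c_1^2(\s')=\frac{(m+2)^2}{m}-\frac{(m-2)^2}{m}=8 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Apply Proposition~\ref{prop:replace} with $N_0=N$ and $N_1=-V$, using the
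spin$^c$ structures $\s$ and $\s'$. By Lemmas~\ref{lem:red}
and~\ref{lem:spinc} we obtain
\[
SW_{Z_D}(\s')=SW_X(\s)=1 .
\]
Exchanging the two halves is an orientation preserving diffeomorphism from
$Z_D$ to $-Z_D$. Hence $-Z_D$ is SW-odd as well.
\end{proof}

\section{Slice disks in exotic $S^2\times S^2$'s}
\label{sec:disks}

We begin with the standard smooth structure. The following is a well-known
form of the theorem of Norman and Suzuki.

\begin{prop}\label{prop:standard}
Every knot $J$ has a slice disk in $S^2\times S^2$ whose exterior consists
of one $0$-handle and one $2$-handle. In particular, $J$ is simply slice in
$S^2\times S^2$.
\end{prop}

\begin{proof}
Attach $0$-framed $2$-handles to $B^4$ along $J$ and along a meridian of
$J$. By sliding over the meridian we can change any crossing of $J$, and we
can change its framing by any even number. So the diagram is equivalent to
the $0$-framed Hopf link, and adding a $4$-handle gives $S^2\times S^2$,
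see \cite[Section~5.1]{GS}. The core of the first $2$-handle is a slice
disk for $J$. Up to a collar, its exterior is the union of the second
$2$-handle and the $4$-handle. Turned upside down, these are a $2$-handle
and a $0$-handle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal J$ be the set of genus one knots with Arf invariant one and
signature zero. It contains the figure-eight knot. Let $X$ be the manifold
of Theorem~\ref{thm:exotic}, which is SW-odd.

We first show that any slice disk $D$ in $X$ for a knot in $\mathcal J$ has
perfect group. The congruence in Theorem~\ref{thm:classical} excludes
$[D]=0$. The inequality in the same theorem excludes $[D]=\pm2(x-y)$, where
it would read $4\leq2$. By Lemma~\ref{lem:classes} the class $[D]$ is
therefore primitive, and \eqref{eq:pair} gives $H_1(V_D;\Z)=0$.

If none of these disks has trivial group, then $Z=X$ has the required
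property.

Otherwise, choose such a disk $D$ with $V_D$ simply connected, and let
$Z=Z_D$. By van Kampen's theorem $Z$ is simply connected. By
Theorem~\ref{thm:double} it is spin with $b_2^+=b_2^-=1$, so it is
homeomorphic to $S^2\times S^2$ by Freedman \cite{Freedman}. Moreover both
$Z$ and $-Z$ are SW-odd. Corollary~\ref{cor:twosided} shows that no knot of
$\mathcal J$ is slice in $Z$, so $Z$ again has the required property.

Finally, a nontrivial perfect group is not solvable. Together with
Proposition~\ref{prop:standard}, this gives the statements about the
figure-eight knot.
\end{proof}

For Theorem~\ref{thm:handles} we use the fact that the cocore of a
$2$-handle doubles to a sphere. Yasui \cite{Yasui} used spheres of the same
origin in connected sums, together with the Bauer-Furuta invariant.

\begin{proof}[Proof of Theorem~\ref{thm:handles}]
If $\Arf(J)=1$, then $[D]\neq0$ by Theorem~\ref{thm:classical}. So in either
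case $Z_D$ is SW-odd by Theorem~\ref{thm:double}.

Suppose that $V_D$ is built from handles of index at most two. Then the
cocores of the $2$-handles generate $H_2(V_D,\partial V_D;\Z)$. Since
$\beta^2\neq0$, some cocore has nonzero intersection number with $\beta$.
Its double is an embedded sphere in $Z_D$ with trivial normal bundle. This
sphere also has nonzero intersection number with $\beta$, so its class is
not torsion. This contradicts Lemma~\ref{lem:adj}.
\end{proof}

\begin{cor}
Suppose that an SW-odd homology $S^2\times S^2$ has a handle decomposition
with one $0$-handle and no $1$-handles. Then every $2$-handle representing a
nonzero homology class is attached along a knot of genus at least two.
\end{cor}

\begin{proof}
The core of a $2$-handle is a slice disk for its attaching circle. Turning
the other $2$-handles, the $3$-handles and the $4$-handles upside down
builds its exterior from handles of index at most two. Now apply
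Theorem~\ref{thm:handles}.
\end{proof}

The double $Z_D$ retracts onto $V_D$, so it is simply connected only if the
group of $D$ is trivial. This is why our argument stops short of
Question~\ref{quest:main}(a). By Theorem~\ref{thm:exotic} and
Proposition~\ref{prop:standard}, a positive answer would follow from

\begin{conj}
The figure-eight knot is not slice in any SW-odd four-manifold homeomorphic
to $S^2\times S^2$.
\end{conj}

\end{document}
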